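\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Kap}{Cap}

\begin{document}

\title{\bfseries Extremal rates for the intrinsic volumes\\ of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
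\maketitle

\begin{abstract}\noindent
The expected difference between the $j$th intrinsic volume of an arbitrary convex body in $\RR^d$ and that of the convex hull of $n$ uniform random points in it is shown to lie between constant multiples of $n^{-2/(d-j+2)}$ and $n^{-2/(2d-j+1)}$. Both exponents are optimal, and for $2\le j\le d-1$ neither is attained by polytopes or by smooth, positively curved bodies. For the surface area in $\RR^3$ the exact extremal orders are $n^{-2/3}\ln n$ and $n^{-2/5}$, the first being realised by a body built from an Apollonian circle packing. Spherical and hyperbolic spaces are covered as well. All statements are derived from estimates for the weighted floating bodies of projections.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and background}

One of the oldest questions about a random polytope is how quickly it fills the body from which it is sampled; see \cite{BaranySurvey,SchneiderWeil} for the history. Let $K\subset\RR^d$, $d\ge2$, be a convex body, that is, a compact convex set with interior points. Let $K(n)$ be the convex hull of $n$ independent uniform random points in $K$. We measure the error of approximation by
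\[
D_j(K,n):=V_j(K)-\EE V_j(K(n)),\qquad j\in\{1,\dotsc,d\},
\]
where $V_j$ is the $j$th intrinsic volume. Up to constants, $V_d$, $V_{d-1}$ and $V_1$ are the volume, the surface area and the mean width.

For the two outermost indices the range of possible rates is classical. B\'ar\'any and Larman \cite{BaranyLarman} and Schneider \cite{Schneider87} proved, respectively, that every $K$ satisfies
\begin{equation}\label{eq:classical}
c\,n^{-1}(\ln n)^{d-1}\le D_d(K,n)\le C\,n^{-\frac2{d+1}}
\qquad\text{and}\qquad
c\,n^{-\frac2{d+1}}\le D_1(K,n)\le C\,n^{-\frac1d}
\end{equation}
for large $n$, with constants $c,C>0$ independent of $n$. For the volume, polytopes attain the lower bound and smooth bodies the upper one. For the mean width the roles are exchanged.

The remaining indices were taken up by B\'ar\'any \cite{Barany89} in 1989. He showed that $D_j(K,n)$ has the order of the difference between $V_j(K)$ and the $j$th intrinsic volume of the floating body with parameter $1/n$. He found this order to be $n^{-2/(d+1)}$ for smooth bodies with positive curvature, and $n^{-1/(d-j+1)}$ for polytopes if $j\le d-1$. These two orders cross at $j=(d+1)/2$. For the surface area in $\RR^3$, for instance, both equal $n^{-1/2}$. This raises the problem of finding the analogue of \eqref{eq:classical} for $2\le j\le d-1$, which to our knowledge has remained open in both directions. Later limit theorems for these intrinsic volumes assume smoothness or a ball rolling freely inside $K$ \cite{BHH,Reitzner04,TTW}. Recent work on wet parts has gone in other directions, such as log-concave measures \cite{GP,Pafis} and fractal strings \cite{TW}.

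\medskip

In this paper we determine both extremal exponents for all $d$ and $j$, and both exact extremal orders in the first open case $d=3$, $j=2$. Our use of weighted floating bodies follows Besau and Th\"ale \cite{BT}. Following \cite{BLW}, they use a projection to turn a problem about uniform points into one about weighted random polytopes, which they control by the weighted floating bodies of Werner \cite{Werner}. We use their gnomonic projection for Theorem \ref{thm:nonEuclid}. Our Euclidean weights come from the orthogonal projections in Kubota's formula, a formula that is also the starting point of \cite{Barany89,BHH}. In contrast to the weights in \cite{BT}, ours typically vanish at the boundary, and the rate at which they vanish decides the answer. The main new ingredients are an averaged upper bound on this weight and the construction of bodies for which that bound is almost attained.

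\medskip

The Euclidean results are stated in Sections \ref{sec:Euclid} and \ref{sec:three}, and their non-Euclidean versions in Section \ref{sec:nonEuclid}. They all rest on one theorem about weighted floating bodies, formulated in Section \ref{sec:weighted}. Section \ref{sec:background} supplies the geometric tools, and Sections \ref{sec:proof} and \ref{sec:deduction} contain the proofs.

\subsection{Extremal rates in Euclidean spaces}\label{sec:Euclid}

Our first result needs no assumption on the boundary of $K$.

\begin{theorem}\label{thm:bounds}
Let $K\subset\RR^d$ be a convex body and $j\in\{1,\dotsc,d-1\}$. There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
c\,n^{-\frac{2}{d-j+2}}\le D_j(K,n)\le C\,n^{-\frac{2}{2d-j+1}}.
\]
\end{theorem}

For $j=1$ this is the second part of \eqref{eq:classical}, and setting $j=d$ gives the exponents in the first part. To show that the exponents cannot be improved for the other indices, we put
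\[
Z_{d,j}:=\{(z',z'')\in\RR^j\times\RR^{d-j}:\|z'\|+\|z''\|\le1\}.
\]

\begin{theorem}\label{thm:sharp}
Let $2\le j\le d-1$.
\begin{enumerate}
\item[a)] There is $c>0$ such that $D_j(Z_{d,j},n)\ge c\,n^{-\frac2{2d-j+1}}$ for all sufficiently large $n$.
\item[b)] There is a convex body $K\subset\RR^d$ such that $D_j(K,n)=n^{-\frac2{d-j+2}+o(1)}$, as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $2\le j\le d-1$, both $\frac2{d+1}$ and $\frac1{d-j+1}$ lie strictly between the two exponents of Theorem \ref{thm:bounds}. So neither of the classical families is extremal. The slow rate comes from a ridge that is curved in $j-1$ directions and sharp in the other $d-j$. The fast rate comes from boundary pieces that are flat in $j-1$ directions and curved in the other $d-j$. The body in b) is assembled from infinitely many generations of such pieces. Except in the case treated next, we do not determine the smallest possible factor $n^{o(1)}$.
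\end{remark}

\subsection{The surface area in dimension three}\label{sec:three}

Take four congruent, mutually tangent open caps on $\SS^2$, centred at the vertices of a regular tetrahedron. Inscribe a cap in each of the gaps between them and repeat this indefinitely. The result is an Apollonian packing of the sphere. For each cap $W$ of the packing let $a_W$ be the apex of the cone that touches $\SS^2$ along the boundary of $W$. We call the convex hull $A$ of the unit ball and all points $a_W$ the \emph{Apollonian body}. It is a cap body in the sense of Minkowski.

\begin{theorem}\label{thm:three}
Let $S$ denote surface area. For every convex body $K\subset\RR^3$ there are constants $c,C>0$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq:three}
c\,n^{-2/3}\ln n\le S(K)-\EE S(K(n))\le C\,n^{-2/5}.
\end{equation}
The order of the lower bound is attained by the Apollonian body $A$, and that of the upper bound by the double cone $Z_{3,2}$.
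\end{theorem}

The statement about $A$ depends on the fact that the exponent of the Apollonian packing is smaller than $4/3$.

\subsection{Extremal rates in spherical and hyperbolic spaces}\label{sec:nonEuclid}

Let $K$ be a convex body in the hyperbolic space $\HH^d$ or in an open half-sphere of $\SS^d$. Let $K(n)$ be the geodesic convex hull of $n$ independent points, uniform in $K$ for the Riemannian volume. The role of $V_j$ is now played by the quermassintegral $U_j(K)$, the invariant measure of the set of $(d-j)$-dimensional totally geodesic subspaces that meet $K$. By Crofton's formula, $U_{d-1}$ is a multiple of the surface area. We put $D_j(K,n):=U_j(K)-\EE U_j(K(n))$.

\begin{theorem}\label{thm:nonEuclid}
In $\SS^d$ and in $\HH^d$, every convex body satisfies the bounds of Theorem \ref{thm:bounds}, and the two rates of Theorem \ref{thm:sharp} are attained by suitable convex bodies. In $\SS^3$ and in $\HH^3$, every convex body satisfies \eqref{eq:three}, and both orders are attained.
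\end{theorem}

\section{Extremal rates for weighted floating bodies}\label{sec:weighted}

Fix $j\in\{1,\dotsc,d-1\}$ and write
\[
k:=d-j,\qquad \gamma:=\frac2{k+2}.
\]
Let $\dint E$ denote the invariant probability measure on the Grassmannian $\Gr_j(\RR^d)$ and $\pi_E$ the orthogonal projection onto $E$. For a convex body $K\subset\RR^d$ we write $Q:=\pi_EK$ for its shadow, suppressing the dependence on $E$. The projection sends Lebesgue measure on $K$ to the measure on $Q$ with density
\[
\psi_E(x):=\Vol_k\big(K\cap(x+E^\perp)\big).
\]
The minimal cap measure for this weight is
\[
f_E(x):=\min\Big\{\int_{Q\cap H}\psi_E(y)\,\dint y: H\subset E\text{ a closed half-space with }x\in H\Big\}.
\]
Its superlevel sets are the weighted floating bodies of $Q$, and its sublevel sets are the weighted wet parts. We study the mean volume of the latter,
\[
w_j(K,\delta):=\int_{\Gr_j(\RR^d)}\Vol_j\{x\in Q:f_E(x)\le\delta\}\,\dint E .
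\]
The following theorem is the core of the paper.

\begin{theorem}\label{thm:main}
The following estimates hold for all sufficiently small $\delta>0$, with positive constants independent of $\delta$.
\begin{enumerate}
\item[a)] For every convex body $K$, \ $c\,\delta^{\gamma}\le w_j(K,\delta)\le C\,\delta^{\frac2{2d-j+1}}$.
\item[b)] $w_j(Z_{d,j},\delta)\ge c\,\delta^{\frac2{2d-j+1}}$.
\item[c)] If $2\le j\le d-1$, there is a convex body $K$ with $w_j(K,\delta)\le C_a\delta^a$ for every $a\in(0,\gamma)$.
\item[d)] The Apollonian body satisfies $w_2(A,\delta)\le C\,\delta^{2/3}\ln(1/\delta)$.
\item[e)] For every convex body $K\subset\RR^3$, \ $w_2(K,\delta)\ge c\,\delta^{2/3}\ln(1/\delta)$.
\end{enumerate}
\end{theorem}

\section{Background material}\label{sec:background}

Let $B$ be the unit ball, $B(p,s):=p+sB$, and $\sigma$ the uniform probability measure on $\SS^{d-1}$. We write $h_L$ for the support function of a compact convex set $L$. Translations and dilations of $K$ change the value and the argument of $w_j$ only by constant factors. We therefore assume that $B\subset K\subset RB$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $K$ and on a fixed density $\varphi$, but not on $E$, $x$, $n$ or any scale parameter.

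\subsection{Weighted floating bodies and Macbeath regions}

For a convex set $L$ and $x\in L$, the Macbeath region is $M_L(x):=L\cap(2x-L)$. Let $m_L(x)$ be its volume in the dimension of $L$. We use the following bound of B\'ar\'any and Larman \cite{BaranyLarman}, see also \cite{BaranySurvey}: every convex body $L\subset\RR^j$ satisfies
\begin{equation}\label{eq:BL}
\Vol_j\{x\in L:m_L(x)\le\eta\}\le C_j\,\eta^{\frac2{j+1}}\Vol_j(L)^{\frac{j-1}{j+1}},\qquad\eta>0 .
\end{equation}

The shell $Q\setminus(1-t)Q$ has volume between $ct$ and $Ct$ for $0<t\le1$. Let $x=(1-t)y$, where $y=\pi_Ez\in\bd Q$ and $z\in K$. Since $K\supset(1-t)z+tB$, we have
\begin{equation}\label{eq:cone}
\psi_E(x)\ge c\,t^k\qquad\text{and}\qquad m_Q(x)\ge c\,t^j .
\end{equation}
Reflecting in $x$ a hyperplane that supports $Q$ at $y$ shows that
\begin{equation}\label{eq:slab}
M_Q(x)\text{ lies in a slab of width }2Rt .
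\end{equation}

For a probability density $\varphi$ on $K$, let $K_\varphi(n)$ be the convex hull of $n$ independent points with density $\varphi$. The next lemma is a weighted form of estimates from \cite{BaranyLarman}.

\begin{lemma}\label{lem:compare}
For every interior point $x$ of $Q$,
\begin{equation}\label{eq:compare}
c\,\psi_E(x)\,m_Q(x)\le f_E(x)\le C\,\psi_E(x)\,m_Q(x).
\end{equation}
If $\varphi$ is bounded from above and below by positive constants, then
\begin{equation}\label{eq:prob}
\big(1-Cf_E(x)\big)_+^n\le\PP\big(x\notin\pi_EK_\varphi(n)\big)\le2^je^{-cnf_E(x)} .
\end{equation}
\end{lemma}

\begin{proof}
For this proof move the origin to $x$, and put $M:=Q\cap(-Q)$. By the Brunn--Minkowski inequality $\psi_E^{1/k}$ is concave on $Q$. Hence $\psi_E\ge2^{-k}\psi_E(x)$ on $\frac12M$. A half-space containing $x$ contains at least half of $\frac12M$, which gives the first inequality in \eqref{eq:compare}.

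For the second, let $b$ be the centroid of the polar body $Q^\circ\subset E$. Then $b-(\xi-b)/j\in Q^\circ$ for all $\xi\in Q^\circ$, see \cite{SchneiderBook}. If $y\in Q$ and $y\cdot b\ge0$, it follows that
\[
(-y/j)\cdot\xi\le1-(1+1/j)\,y\cdot b\le1\qquad\text{for all }\xi\in Q^\circ .
\]
So $-y/j\in Q$. This implies $y\in jM$ and, by concavity, $\psi_E(y)\le(j+1)^k\psi_E(x)$. Now integrate over the half-space $\{y\cdot b\ge0\}$, or over any half-space through $x$ if $b=0$.

The event in \eqref{eq:prob} occurs if a minimising half-space contains no projected point. This gives the lower bound. By John's theorem, $\frac12M$ contains a parallelotope centred at $x$ of volume at least $c\,m_Q(x)$. Cut it at $x$ into $2^j$ congruent parts. By \eqref{eq:compare}, a projected point falls into a given part with probability at least $cf_E(x)$. If every part contains a projected point, then $x\in\pi_EK_\varphi(n)$. This gives the upper bound.
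\end{proof}

\subsection{The weight near the boundary of a shadow}

The next lemma says that, on average, $\psi_E$ is at most of order $t^{k/2}$ at depth $t$. We state it locally, as needed for the logarithm in Theorem \ref{thm:three}. Passing to a parallel body in order to control normals is a device familiar from Dudley's work \cite{Dudley}.

\begin{lemma}\label{lem:average}
For $0<t\le1/2$, $s\ge t$ and $p\in\RR^d$,
\[
\int_{\Gr_j(\RR^d)}\Vol\{z\in K\cap B(p,s):\pi_Ez\notin(1-t)Q\}\,\dint E\le C\,s^{j-1}\,t\,(st)^{k/2}.
\]
\end{lemma}

\begin{proof}
Put $L:=(1-t)K$ and $\theta:=\sqrt{t/s}\le1$. For $z\in K$ let $N(z)$ be the set of $u\in\SS^{d-1}$ for which there is $v\in\SS^{d-1}$ with $\|u-v\|<\theta$ and $z\cdot v>h_L(v)$. If $\pi_Ez\notin\pi_EL$, then $z\cdot v>h_L(v)$ for a unit vector $v\in E$. In that case $N(z)$ occupies a proportion at least $c\,\theta^{j-1}$ of the unit sphere of $E$. The mean of this proportion over $E$ is $\sigma(N(z))$. Hence the integral in the lemma is at most
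\begin{equation}\label{eq:N}
C\,\theta^{-(j-1)}\int_{K\cap B(p,s)}\sigma(N(z))\,\dint z .
\end{equation}
Let $z\in K\cap B(p,s)$ and $u\in N(z)$, with $v$ as above. Put $y:=z+su\in B(p,2s)$. Since $\dist(z,L)\le Rt$,
\[
s-t/2\le s\,u\cdot v\le y\cdot v-h_L(v)\le\dist(y,L)\le s+Rt .
\]
The level sets of $\dist(\,\cdot\,,L)$ bound convex sets, so their area inside $B(p,2s)$ is at most $Cs^{d-1}$. By the coarea formula, $y$ is confined to a set of volume at most $Cts^{d-1}$.

Let $\nu$ be the unit vector pointing to $y$ from its nearest point in $L$. Then
\[
s-t/2\le\dist(y,L)=y\cdot\nu-h_L(\nu)\le Rt+s\,u\cdot\nu ,
\]
and thus $1-u\cdot\nu\le(R+\frac12)\theta^2$. For given $y$, this confines $u$ to a set of measure at most $C\theta^{d-1}$. The map $(z,u)\mapsto(y,u)$ preserves measure. So \eqref{eq:N} is at most $C\theta^kts^{d-1}$, as claimed.
\end{proof}

In the other direction, the wet part is small below a flat piece of $\bd Q$ along which $K$ is rounded.

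\begin{lemma}\label{lem:flat}
Let $j\ge2$ and let $F\subset\bd Q$ be a $(j-1)$-dimensional compact convex set with outer unit normal $u\in E$. Suppose that, for almost every $y\in F$, the body $K$ contains a ball of radius $\rho(y)>0$ whose centre projects to $y-\rho(y)u$. Let $\hat F$ be the convex hull of $F$ and the origin. Then, for $\delta$ below a constant depending only on $K$,
\[
\Vol_j\{x\in\hat F:f_E(x)\le\delta\}\le C\int_F\min\Big\{1,\Big(\frac{\delta}{m_F(y)\,\rho(y)^{k/2}}\Big)^{\gamma}\Big\}\,\dint y .
\]
\end{lemma}

\begin{proof}
Write $x=(1-t)y$ with $y\in F$. By \eqref{eq:cone} and \eqref{eq:compare}, only $t\le1/2$ matters when $\delta$ is small. The set $(1-t)M_F(y)+t(B\cap E)$ lies in $Q$ and is symmetric about $x$. Hence $m_Q(x)\ge c\,t\,m_F(y)$.

Take the convex combination of the given ball and $B$ with coefficients $1-t$ and $t$. It is a ball in $K$ of radius $(1-t)\rho(y)+t$, and its centre projects to a point at distance $(1-t)\rho(y)$ from $x$. Its section with $x+E^\perp$ has squared radius at least $2t(1-t)\rho(y)\ge t\rho(y)$. Now \eqref{eq:compare} yields
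\[
f_E(x)\ge c\,t^{1+k/2}\,m_F(y)\,\rho(y)^{k/2}.
\]
The claim follows because $1+k/2=1/\gamma$ and $\dint x\le R\,\dint t\,\dint y$.
\end{proof}

Finally, if $F$ is a $(j-1)$-dimensional polytope with at most $N$ vertices and $0<a\le2/3$, then
\begin{equation}\label{eq:polytope}
\int_Fm_F(y)^{-a}\,\dint y\le C\,N^j\Vol_{j-1}(F)^{1-a}.
\end{equation}
To see this, triangulate $F$ into at most $N^j$ simplices $T$. If $y\in T$ has barycentric coordinates $\lambda_1,\dotsc,\lambda_j$, then $m_F(y)\ge m_T(y)\ge c\Vol_{j-1}(T)\lambda_1\cdots\lambda_j$. The resulting Dirichlet integral is bounded for $a\le2/3$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Further notation}

We write $F(L,u):=\{z\in L:z\cdot u=h_L(u)\}$ for the face of $L$ in direction $u$. Faces commute with Minkowski sums, and $F(\pi_EL,u)=\pi_EF(L,u)$ for $u\in E$. Sets of pairs $(E,x)$ with $x\in E$ are measured by $\dint x\,\dint E$.

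The open spherical cap with centre $u$ and angular radius $\rho$ is denoted by $D(u,\rho)$. For $W=D(u_W,\rho_W)$ with $\rho_W<\pi/2$, its apex is $a_W:=u_W/\cos\rho_W$. Thus
\begin{equation}\label{eq:apex}
W=\{u\in\SS^{d-1}:a_W\cdot u>1\}.
\end{equation}
We use Vitali's covering lemma in the following form. A family of balls with bounded radii on a sphere has a countable disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius. In particular, the five-fold enlargements of the selected balls cover all the balls.

\subsection{The universal bounds and the slowest rate}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Put $t:=\delta^{2/(2d-j+1)}$, so that $\delta t^{-k}=t^{(j+1)/2}$. If $x\in(1-t)Q$ and $f_E(x)\le\delta$, then $m_Q(x)\le Ct^{(j+1)/2}$ by \eqref{eq:cone} and \eqref{eq:compare}. By \eqref{eq:BL} these points have volume at most $Ct$. The same is true of $Q\setminus(1-t)Q$, and the upper bound follows.

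For the lower bound let $0<t\le1/2$ be arbitrary. The pairs $(E,x)$ with $x\in Q\setminus(1-t)Q$ have measure at least $ct$. By Lemma \ref{lem:average} with $p=o$ and $s=R$, the integral of $\psi_E(x)$ over these pairs is at most $Ct^{1+k/2}$. By Markov's inequality, at least half of them satisfy $\psi_E(x)\le Ct^{k/2}$. All of them satisfy $m_Q(x)\le Ct$, by \eqref{eq:slab}. Hence \eqref{eq:compare} gives $w_j(K,Ct^{1+k/2})\ge ct$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Let $K=Z_{d,j}$, without rescaling. Consider the subspaces $E$ all of whose unit vectors $u=(u',u'')$ satisfy $\|u''\|\le\|u'\|/2$. They form a set of positive measure. For such $u$ we have $h_K(u)=\|u'\|$. Put $v:=u'/\|u'\|$. If $z\in K$ and $z\cdot u\ge(1-t)h_K(u)$, then
\[
1-t\le z'\cdot v+\|z''\|/2\le1-\|z''\|/2 .
\]
So $\|z''\|\le2t$ and $z'\cdot v\ge1-2t$. These points $z$ have volume at most $Ct^{k+(j+1)/2}$. Every $x\in Q\setminus(1-t)Q$ satisfies $x\cdot u\ge(1-t)h_K(u)$ for some unit vector $u\in E$. Therefore $w_j(K,Ct^{(2d-j+1)/2})\ge ct$.
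\end{proof}

\subsection{A body with the fastest rate}

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
Here $1\le k\le d-2$ and $\gamma\le2/3$. No constant depends on the generation index $\ell$ introduced below.

\medskip
\emph{Step 1 -- a body that is round along a prescribed set of normals.}
Let $\Sigma$ be a closed proper subset of $\SS^{d-1}$, possibly empty. Using spherical distance, put
\[
\rho_\Sigma(u):=\tfrac1{10}\min\{1,\dist(u,\Sigma)\}.
\]
Vitali's lemma provides a Whitney covering $\cW(\Sigma)$ of $\SS^{d-1}\setminus\Sigma$ by caps $W=D(u_W,\rho_W)$ with $\rho_W=\rho_\Sigma(u_W)$, such that the caps $D(u_W,\rho_W/5)$ are disjoint. The function $\rho_\Sigma$ is $\frac1{10}$-Lipschitz. Hence, for $u\notin\Sigma$,
\begin{equation}\label{eq:Whitney}
D(u,2\rho_\Sigma(u))\text{ misses }\Sigma\text{ and meets at most }C\text{ caps of }\cW(\Sigma),
\end{equation}
and these caps have radii between $\rho_\Sigma(u)/2$ and $2\rho_\Sigma(u)$.

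Let $P(\Sigma)$ be the convex hull of $B\cup\{a_W:W\in\cW(\Sigma)\}$. This union is compact, since the apexes can accumulate only on the sphere. We have $B\subset P(\Sigma)\subset2B$. By \eqref{eq:apex}, the faces are as follows.
\begin{enumerate}
\item[(P1)] If $u\in\Sigma$, then $F(P(\Sigma),u)=\{u\}$.
\item[(P2)] If $u\notin\Sigma$, then $F(P(\Sigma),u)$ is the convex hull of some of the apexes $a_W$ with $u\in W$. It has at most $C$ vertices and diameter at most $C\rho_\Sigma(u)$.
\end{enumerate}

\emph{Step 2 -- iteration.}
Put $r_\ell:=e^{-\ell^2}$, $\Sigma_{-1}:=\emptyset$ and $K_{-1}:=\{o\}$. For $\ell\ge0$ define
\begin{gather*}
\cW_\ell:=\cW(\Sigma_{\ell-1}),\qquad P_\ell:=P(\Sigma_{\ell-1}),\qquad K_\ell:=K_{\ell-1}+r_\ell P_\ell,\\
\Sigma_\ell:=\Sigma_{\ell-1}\cup\{u\in\SS^{d-1}:\dim F(K_\ell,u)\ge j-1\}.
\end{gather*}
We check inductively that $\Sigma_\ell$ is closed and has measure zero, so that the construction can continue.

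Let $W\in\cW_\ell$ and $W^*:=D(u_W,2\rho_W)$. Since the sets $\Sigma_i$ increase, \eqref{eq:Whitney} shows that $W^*$ misses $\Sigma_{\ell-1}$ and meets at most $C$ caps from each of $\cW_0,\dotsc,\cW_\ell$. On $W^*$, therefore, $K_\ell$ has the same faces as a polytope. In particular $\dim F(K_\ell,u)$ is upper semicontinuous there, and so $\Sigma_\ell$ is closed.

For $u\in W^*$, the face $F(K_\ell,u)$ has at most $C^{\ell+1}$ vertices. Its direction space is orthogonal to $u$ and is spanned by some members of a fixed list of at most $C(\ell+1)$ differences of apexes. If $u\in\Sigma_\ell\cap W^*$, then $u$ is orthogonal to $j-1$ linearly independent vectors of this list. Thus
\begin{equation}\label{eq:spheres}
\Sigma_\ell\cap W^*\text{ is covered by at most }C(\ell+1)^{j-1}\text{ great spheres of dimension }k .
\end{equation}
As $k\le d-2$, the set $\Sigma_\ell$ has measure zero. The body we are looking for is
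\[
K:=\sum_{\ell=0}^\infty r_\ell P_\ell\supset B .
\]

\emph{Step 3 -- counting the caps.}
Put $T_\ell:=\sum_{W\in\cW_\ell}\rho_W^{k+1/3}$. The family $\cW_0$ is finite. Assign each $W'\in\cW_{\ell+1}$ to a cap $W\in\cW_\ell$ that contains its centre. Then $\rho_{W'}\le2\rho_W$. By the disjointness of the shrunken caps, at most $C$ of the caps assigned to $W$ have $\rho_{W'}\ge\rho_W/10$.

Each of the others has its centre at distance $10\rho_{W'}<\rho_W$ from a point of $\Sigma_\ell$, and this point lies in $W^*$. By \eqref{eq:spheres} and a comparison of volumes, at most $C(\ell+1)^{j-1}(\rho_W/\lambda)^k$ of them have radius in $[\lambda,2\lambda)$. Summing over dyadic $\lambda\le\rho_W$ and then over $W$ gives $T_{\ell+1}\le C(\ell+1)^{j-1}T_\ell$. Consequently
\begin{equation}\label{eq:count}
T_\ell\le\exp\big(C(\ell+1)\ln(\ell+2)\big).
\end{equation}
The unit sphere of $E$ has dimension $d-1-k$. So \eqref{eq:spheres} and the spherical Crofton formula also give
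\begin{equation}\label{eq:Crofton}
\int_{\Gr_j(\RR^d)}\#(E\cap W\cap\Sigma_\ell)\,\dint E\le C(\ell+1)^{j-1}\rho_W^k,\qquad W\in\cW_\ell .
\end{equation}

\emph{Step 4 -- the facets of a shadow.}
By \eqref{eq:Crofton}, for almost every $E$ all the sets $E\cap\Sigma_\ell$ are countable. Fix such an $E$. We claim that the faces $F(Q,u)$ with $u\in E\cap\bigcup_\ell\Sigma_\ell$ cover almost all of $\bd Q$.

The faces of $\pi_EK_\ell$ with normals outside $\Sigma_\ell$ have dimension at most $j-2$, and by (P2) there are only countably many of them. So the faces with normals in $E\cap\Sigma_\ell$ account for the whole surface area of $\pi_EK_\ell$. Each of these has a translate inside the face of $Q$ with the same normal. Faces of $Q$ with different normals overlap in null sets. Since the surface area of $\pi_EK_\ell$ tends to that of $Q$, the claim follows.

Now let $W\in\cW_\ell$ and $u\in E\cap W\cap\Sigma_\ell$, and suppose that $F:=F(Q,u)$ has dimension $j-1$. By (P1), the faces $F(P_i,u)$ with $i>\ell$ are points. Hence $F$ is a translate of
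\[
\pi_EF(K_{\ell-1},u)+r_\ell\,\pi_EF(P_\ell,u),
\]
and it has at most $C^{\ell+1}$ vertices. The first summand has dimension at most $j-2$, because $u\notin\Sigma_{\ell-1}$. The second has diameter at most $Cr_\ell\rho_W$, by (P2). Therefore $\Vol_{j-1}(F)\le Cr_\ell\rho_W$.

Write $K=K'+r_{\ell+1}P_{\ell+1}$, where $K'$ is the sum of the other terms. By (P1), each point of $F(K,u)$ has the form $z+r_{\ell+1}u$ with $z\in K'$, and $z+r_{\ell+1}B\subset K$. So Lemma \ref{lem:flat} applies with $\rho(y)=r_{\ell+1}$. Let $0<a<\gamma$. Using $\min\{1,\xi^\gamma\}\le\xi^a$ and \eqref{eq:polytope}, we obtain
\[
\Vol_j\{x\in\hat F:f_E(x)\le\delta\}\le C^{\ell+1}\,\delta^a\,r_{\ell+1}^{-ak/2}\,(r_\ell\rho_W)^{1-a}.
\]

\emph{Step 5 -- summation.}
Every point of $\bigcup_\ell\Sigma_\ell$ lies in $W\cap\Sigma_\ell$ for some $\ell$ and some $W\in\cW_\ell$. We sum the last estimate over the facets and integrate over $E$. By \eqref{eq:Crofton} and $1-a\ge1/3$,
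\[
w_j(K,\delta)\le\delta^a\sum_{\ell=0}^\infty C^{\ell+1}\,T_\ell\;r_\ell^{1-a}\,r_{\ell+1}^{-ak/2}.
\]
Since $a+ak/2=a/\gamma$, we have
\[
r_\ell^{1-a}\,r_{\ell+1}^{-ak/2}=\exp\big(-(1-a/\gamma)\ell^2+(2\ell+1)ak/2\big).
\]
In view of \eqref{eq:count}, the series converges for every $a<\gamma$.
\end{proof}

\subsection{The Apollonian body}

From now until the end of Section \ref{sec:proof} we have $d=3$, $j=2$, $k=1$ and $\gamma=2/3$. We need two facts about the Apollonian packing of a planar curvilinear triangle bounded by three mutually tangent circles. The discs cover almost all of the triangle \cite{KS}, and the sum of the $s$th powers of their radii converges for every $s>1.315$ \cite{Boyd}. A stereographic projection maps each of the four initial gaps on $\SS^2$ to such a triangle, and it is bi-Lipschitz there. Hence the caps in Section \ref{sec:three} cover almost all of $\SS^2$, and
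\begin{equation}\label{eq:Boyd}
\sum_W\rho_W^{4/3}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} d)]
The shadow $Q=\pi_EA$ is the convex hull of the unit disc and the points $\pi_Ea_W$. By \eqref{eq:apex}, $\pi_Ea_W$ lies outside the disc precisely if $W$ meets $E$. The arcs $W\cap E$ are disjoint, and for almost every $E$ they cover almost all of the unit circle. Up to a null set, $\bd Q$ then consists of two segments for each cap $W$ that meets $E$. They join $\pi_Ea_W$ to the endpoints of $W\cap E$ and are tangent to the circle there.

Let $F$ be one of these segments and $u$ its point of tangency. Its length $\lambda$ is at most $\tan\rho_W\le C\rho_W$. For $0<s<1$ consider $y=(1-s)\pi_Ea_W+su$. The ball $(1-s)a_W+sB$ lies in $A$, and its centre projects to $y-su$. Also $m_F(y)=2\lambda\min\{s,1-s\}$. Lemma \ref{lem:flat} bounds the wet area in $\hat F$ by
\[
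C\lambda\int_0^1\min\Big\{1,\Big(\frac{\delta}{\lambda\,s^{3/2}(1-s)}\Big)^{2/3}\Big\}\,\dint s\le C\,\lambda^{1/3}\,\delta^{2/3}\ln(1/\delta).
\]
The planes that meet $W$ have measure at most $C\rho_W$. Thus $w_2(A,\delta)\le C\delta^{2/3}\ln(1/\delta)\sum_W\rho_W^{4/3}$, and \eqref{eq:Boyd} finishes the proof.
\end{proof}

\subsection{The logarithmic lower bound in dimension three}

We show that each dyadic depth in a polynomial range contributes at least $c\,\delta^{2/3}$.

\begin{lemma}\label{lem:depth}
Let $K\subset\RR^3$, $0<t\le1/2$ and $t\le s\le1$. The pairs $(E,x)$ with
\[
x\in Q_t:=(1-t/2)Q\setminus(1-t)Q\qquad\text{and}\qquad f_E(x)\le C\big(t^2+(st)^{3/2}\big)
\]
have measure at least $c\,st$.
\end{lemma}

\begin{proof}
\emph{Step 1 -- a scale for each direction.}
By Alexandrov's theorem, $h_K$ is twice differentiable at almost every $u\in\SS^2$. For such $u$, the face $F(K,u)$ is a point $p(u)$, and there is $R_0$ with
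\[
h_K(v)\le p(u)\cdot v+R_0(1-u\cdot v)\qquad\text{for all }v\in\SS^2 .
\]
This says that $K\subset B(p(u)-R_0u,R_0)$. Fix $R_0$ so large that the inclusion holds on a set $G$ of directions with $\sigma(G)\ge1/2$. Put $\Kap(u,\tau):=\{z\in K:z\cdot u\ge h_K(u)-\tau\}$. Then
\begin{equation}\label{eq:outer}
\Vol\Kap(u,\tau)\le C\tau^2,\qquad u\in G .
\end{equation}
As $B\subset K$, we have $\diam\Kap(u,\tau)\ge\tau$ for $\tau\le1$. For $u\in G$ there is therefore a smallest $\tau=\tau(u)\in[t,1]$ with $(\diam\Kap(u,\tau))^2\ge s\tau$. Define
\[
a(u):=\diam\Kap(u,\tau(u)),\qquad\alpha(u):=\tau(u)/a(u)\le1 .
\]
Then $a(u)\ge s\alpha(u)$. On $G_1:=\{u\in G:\tau(u)>t\}$, continuity gives
\begin{equation}\label{eq:stop}
a(u)=s\alpha(u)\qquad\text{and}\qquad\tau(u)=s\alpha(u)^2 .
\end{equation}
By convexity, every $z\in K$ satisfies
\begin{equation}\label{eq:homothety}
\|z-p(u)\|\le a(u)\max\Big\{1,\frac{(p(u)-z)\cdot u}{\tau(u)}\Big\}.
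\end{equation}

\emph{Step 2 -- long arcs in many shadows.}
Call $u\in G\cap E$ \emph{good} for $E$ if some $z\in\Kap(u,\tau(u))$ satisfies $\|\pi_E(z-p(u))\|\ge a(u)/4$. The cap contains a point at distance at least $a(u)/2$ from $p(u)$. So each $u\in G$ is good for at least two thirds of the planes containing it. By Fubini's theorem, there is a set of planes $E$ of measure at least $1/6$ in which the good directions make up at least one sixth of the unit circle. Fix such a plane.

Let $u$ be good, and drop it from the notation $a,\tau,\alpha$. We claim that $\bd Q\cap\pi_E\Kap(u,\tau)$ contains an arc $\Gamma(u)$ of length at least $a/16$ whose normals make an angle at most $26\alpha$ with $u$. Take coordinates in $E$ with origin $\pi_Ep(u)$ and vertical axis $u$. Then $Q$ lies in the lower half-plane and contains a point $(\xi,-\eta)$ with $0\le\eta\le\tau$ and $\xi^2+\eta^2\ge a^2/16$.

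Suppose that $|\xi|\ge a/8$. Between $0$ and $\xi$, the upper boundary of $Q$ is the graph of a concave function with values in $[-\tau,0]$ that vanishes at $0$. Between $0$ and $\xi/2$ its slope is at most $2\tau/|\xi|\le16\alpha$ in absolute value, and we take this part as $\Gamma(u)$. If $|\xi|<a/8$, then $\eta\ge a/8$ and $\alpha\ge1/8$. The condition on the normals is then void, and the part of $\bd Q$ in the cap has length at least $\eta$. The claim is proved.

Apply Vitali's lemma to the arcs of angular radius $27\alpha(u)$ around the good directions. The selected directions satisfy $\sum\alpha(u)\ge c$. Their arcs $\Gamma(u)$ have disjoint sets of normals, so they overlap in null sets. Their total length is at least $c\sum a(u)\ge cs\sum\alpha(u)\ge cs$. Consider the points
\[
x=(1-t')y,\qquad t/2\le t'<t,\quad y\in\Gamma(u),\quad u\text{ selected}.
\]
They form a subset of $Q_t$ of area at least $c\,st$. Since $t\le\tau(u)$, each of them satisfies
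\begin{equation}\label{eq:incap}
x\cdot u\ge h_K(u)-(R+1)\tau(u)\qquad\text{for some }u\in G\cap E .
\end{equation}

\emph{Step 3 -- covering the caps by balls.}
Apply Vitali's lemma to the caps $D(u,\alpha(u)/8)$, $u\in G_1$. Denote the selected directions by $u_i$ and their data by $p_i,a_i,\tau_i,\alpha_i$. Disjointness gives $\sum_i\alpha_i^2\le C$. For each $u\in G_1$ there is an index $i$ with $\|u-u_i\|\le\alpha_i/2$ and $\alpha(u)\le2\alpha_i$. By \eqref{eq:stop}, $a(u)\le2a_i$ and $\tau(u)\le4\tau_i$.

Let $z\in\Kap(u,(R+1)\tau(u))$ and $\eta:=(p_i-z)\cdot u_i$. Using \eqref{eq:homothety} for $u_i$, we find
\[
\eta\le(p_i-z)\cdot u+\|u-u_i\|\,\|z-p_i\|\le4(R+1)\tau_i+\tfrac12\max\{\tau_i,\eta\}.
\]
Hence $\eta\le C\tau_i$. Applying \eqref{eq:homothety} once more gives a constant $C_1\ge1$ with
\begin{equation}\label{eq:engulf}
\Kap(u,(R+1)\tau(u))\subset B(p_i,C_1a_i).
\end{equation}

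\emph{Step 4 -- estimating the minimal cap measure.}
Let $x\in Q_t$ satisfy \eqref{eq:incap}. If $\tau(u)=t$, then $f_E(x)\le Ct^2$ by \eqref{eq:outer}. Otherwise $u\in G_1$, and we choose $i$ as in Step 3. The region $M_Q(x)$ lies in $\pi_E\Kap(u,2(R+1)\tau(u))$, which has diameter at most $Ca_i$ by \eqref{eq:homothety}. Together with \eqref{eq:slab} and \eqref{eq:engulf}, this shows that $(E,x)$ belongs to
\[
X_i:=\big\{(E,x):x\in Q_t,\ m_Q(x)\le Cta_i,\ K\cap(x+E^\perp)\subset B(p_i,C_1a_i)\big\}.
\]
Let $X_*$ be the set of pairs with $x\in Q_t$ and $f_E(x)\le Ct^2$. By Step 2, the set $X_*\cup\bigcup_iX_i$ has measure at least $c\,st$.

We have $a_i\ge\tau_i\ge t$. So \eqref{eq:compare} and Lemma \ref{lem:average} give
\[
\iint_{X_i}f_E(x)\,\dint x\,\dint E\le Cta_i\iint_{X_i}\psi_E(x)\,\dint x\,\dint E\le C(ta_i)^{5/2}=C(st)^{5/2}\alpha_i^{5/2}.
\]
As $\alpha_i\le1$, the sum over $i$ is at most $C(st)^{5/2}$. By Markov's inequality, the pairs in $\bigcup_iX_i$ with $f_E(x)>C_2(st)^{3/2}$ have measure at most $C\,st/C_2$. Choosing $C_2$ large completes the proof.
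\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} e)]
Let $t$ run through the powers of $2$ in $[\delta^{2/3},\delta^{1/2}]$, and put $s:=\delta^{2/3}/t$. Then $t\le s\le1$ and $t^2+(st)^{3/2}\le2\delta$. The shells $Q_t$ are disjoint, and there are at least $c\ln(1/\delta)$ of them. Lemma \ref{lem:depth} gives $w_2(K,C\delta)\ge c\,\delta^{2/3}\ln(1/\delta)$.
\end{proof}

\section{Proof of Theorems \ref{thm:bounds}, \ref{thm:sharp}, \ref{thm:three} and \ref{thm:nonEuclid}}\label{sec:deduction}

Let $\varphi$ be a probability density on $K\subset\RR^d$ that is bounded from above and below by positive constants, and put
\[
\Delta_j(K,\varphi,n):=\int_{\Gr_j(\RR^d)}\int_Q\PP\big(x\notin\pi_EK_\varphi(n)\big)\,\dint x\,\dint E .
\]
Integrating \eqref{eq:prob} yields
\begin{equation}\label{eq:transfer}
c\,w_j(K,c/n)\le\Delta_j(K,\varphi,n)\le C\int_0^\infty w_j(K,s/n)\,e^{-cs}\,\dint s .
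\end{equation}
The function $w_j(K,\,\cdot\,)$ is bounded. The upper bounds in Theorem \ref{thm:main} therefore extend to all $\delta>0$, once $\ln(1/\delta)$ is replaced by $\ln(2+1/\delta)$. It follows from \eqref{eq:transfer} that each estimate of Theorem \ref{thm:main} holds, for large $n$ and with other constants, for $\Delta_j(K,\varphi,n)$ with $\delta=1/n$.

\subsection{Euclidean spaces}

\begin{proof}[Proof of Theorems \ref{thm:bounds}, \ref{thm:sharp} and \ref{thm:three}]
By Kubota's formula, $D_j(K,n)$ is a constant multiple of $\Delta_j(K,\varphi,n)$ for $\varphi=1/\Vol(K)$. Part a) of Theorem \ref{thm:main} thus gives Theorem \ref{thm:bounds}, and part b) gives Theorem \ref{thm:sharp} a). The body in part c) satisfies $cn^{-\gamma}\le D_j(K,n)\le C_an^{-a}$ for every $a<\gamma$, which is Theorem \ref{thm:sharp} b). In $\RR^3$ we have $S=2V_2$, so Theorem \ref{thm:three} follows from parts a), b), d) and e).
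\end{proof}

\subsection{Spherical and hyperbolic spaces}

\begin{proof}[Proof of Theorem \ref{thm:nonEuclid}]
As in \cite{BLW,BT}, apply the gnomonic projection. It maps the open half-sphere onto $\RR^d$ and $\HH^d$ onto the open unit ball, and it preserves convex hulls. The body $K$ becomes a Euclidean convex body $\bar K$. The uniform distribution becomes one with density $\varphi$ proportional to $(1\pm\|x\|^2)^{-(d+1)/2}$, which is bounded from above and below on $\bar K$.

Totally geodesic $k$-dimensional subspaces correspond to affine flats $x+E^\perp$. This correspondence is a diffeomorphism between open subsets of the two manifolds of subspaces, on which both invariant measures are smooth and positive. On the compact set of flats meeting $\bar K$, the image of the non-Euclidean invariant measure is therefore bounded from above and below by constant multiples of $\dint x\,\dint E$. Hence
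\[
c\,\Delta_j(\bar K,\varphi,n)\le D_j(K,n)\le C\,\Delta_j(\bar K,\varphi,n),
\]
and all the bounds carry over. For the extremal examples, place a homothetic copy of the Euclidean example inside the open unit ball and take its preimage.
\end{proof}

\end{document}
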